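\documentclass[11pt,a4paper]{article}

\usepackage{amssymb,amsmath}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}

\newcommand{\bpf}[1][Proof.]{\smallskip\noindent{\it #1} }
\newcommand{\qed}{\nolinebreak\hspace{5pt}\rule{4pt}{8pt}}
\newcommand{\epf}{\qed\medskip}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\F}{\mathbb F}
\newcommand{\G}{\mathcal G}
\newcommand{\me}{\mathrm e}
\newcommand{\one}{\mathbf 1}
\newcommand{\bin}{\mathrm{bin}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\renewcommand{\ge}{\geqslant}
\renewcommand{\le}{\leqslant}
\renewcommand{\arraystretch}{1.4}

\title{Hypercube statistics for almost all intersection sizes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
The \emph{hypercube statistics constant} $\lambda(d,s)$ is the limit, as $n\to\infty$, of the largest proportion of $d$-dimensional subcubes that a subset of $\{0,1\}^n$ can meet in exactly $s$ points. Alon, Axenovich and Goldwasser, who introduced these constants, left open the problem of finding tight bounds for essentially all of them.

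We determine $\lambda(d,s)$ asymptotically, as $d\to\infty$, for all but $2^{o(d)}$ of the $2^d+1$ values of $s$. Namely, we show that $\lambda(d,s)=1-o(1)$ whenever both $s$ and $2^d-s$ exceed a threshold of the form $\exp(d^{2/3+o(1)})$. This includes odd values of $s$, for which the corresponding constant for affine subspaces is at most~$1/2$.
\end{abstract}

\section{Introduction}

Let $n\ge d\ge1$ and $0\le s\le 2^d$ be integers. A \emph{$d$-subcube} of $\{0,1\}^n$ is obtained by fixing the values of some $n-d$ coordinates; the other $d$ coordinates are called \emph{free}. For $A\subseteq\{0,1\}^n$, let $\lambda(n,d,s,A)$ be the proportion of $d$-subcubes $C$ with $|A\cap C|=s$. The \emph{hypercube statistics problem} is to determine
\[
 \lambda(n,d,s):=\max\{\lambda(n,d,s,A): A\subseteq\{0,1\}^n\}.
\]
Averaging over the $(n-1)$-subcubes shows that this quantity does not increase with $n$, so we can define the \emph{statistics constant}
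\[
 \lambda(d,s):=\lim_{n\to\infty}\lambda(n,d,s).
\]
Taking the complement of $A$ gives $\lambda(n,d,s)=\lambda(n,d,2^d-s)$. The empty set and the set of vectors of even weight show that $\lambda(d,0)=\lambda(d,2^{d-1})=1$.

The problem was introduced by Alon, Axenovich and Goldwasser~\cite{AAG}, following the work of Alon, Hefetz, Krivelevich and Tyomkyn~\cite{AHKT} on edge statistics in graphs and of Goldwasser and Hansen~\cite{GH} on inducibility in hypercubes. It is shown in~\cite{AAG} that $\lambda(d,s)=1$ only for $s\in\{0,2^{d-1},2^d\}$, and that $\lambda(d,s)\le 1-\Omega(1/s)$ for $0<s<d/8$. In the other direction, unions of cosets of a random linear code give
\begin{equation}\label{eq:old}
 \lambda(d,s)\ge\max\{0.28,\ 1-2^{-\nu_2(s)}\},
\end{equation}
where $2^{\nu_2(s)}$ is the largest power of $2$ dividing $s$. The authors of~\cite{AAG} suggested that $\lambda(d,1)$ tends to $1/\me$, and stated as open ``the problem of obtaining tight bounds for essentially all other quantities $\lambda(d,s)$''. Bodn\'ar and Pikhurko~\cite{BP} later computed $\lambda(3,2)$, $\lambda(4,2)$ and $\lambda(4,4)$ with flag algebras.

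Much more is known about the constant $\lambda^*(d,s)\le\lambda(d,s)$ which is defined in the same way using all $d$-dimensional affine subspaces of $\F_2^n$. Xu~\cite{Xu} proved that $1-\lambda^*(d,s)$ has order $2^{-\nu_2(s)}$ for $0<s<2^d$, and that $\lambda^*(d,s)\le 1/2$ for odd $s$. Chao, Xu and Zakharov~\cite{CXZ} found the leading constant when $\nu_2(s)$ is large and determined $\lambda^*(d,1)$. For subcubes, the bound $1/2$ can fail: as observed in~\cite{AAG}, the vectors of weight divisible by $3$ give $\lambda(d,s)\ge 2/3-o(1)$ when $s$ is the odd one of $\lfloor 2^d/3\rfloor$ and $\lceil 2^d/3\rceil$. This led Xu to remark that $\lambda$ is likely to behave differently from $\lambda^*$. However, we are not aware of any earlier construction that asymptotically beats $2/3$ for odd $s$, while~\eqref{eq:old} gives $\lambda(d,s)=1-o(1)$ for only a vanishing proportion of all~$s$.

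We determine $\lambda(d,s)$ asymptotically for all but $2^{o(d)}$ values of $s$. It turns out that divisibility has no effect on the answer. All logarithms are binary, except for the natural logarithm~$\ln$.

\begin{theorem}\label{th:main}
If $d$ is sufficiently large and $\min\{s,2^d-s\}\ge 2^{33\,d^{2/3}\log^5d}$, then $\lambda(d,s)\ge 1-1/d$.
\end{theorem}

In a slightly shorter range, the error term is $\exp(-d^{\Theta(1)})$.

\begin{theorem}\label{th:twosided}
If $d$ is sufficiently large, $\min\{s,2^d-s\}\ge 2^{d^{4/5}}$ and $s\ne 2^{d-1}$, then
\[
 1-2^{-d^{1/41}}\le\lambda(d,s)\le 1-27^{-d}.
\]
\end{theorem}

The upper bound here is a direct consequence of the theorem of Fon-Der-Flaass~\cite{FDF} on correlation immunity and is included for comparison. The new content is in the lower bounds, both of which are special cases of the following result.

\begin{theorem}\label{th:general}
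There is $d_0$ such that, for all integers $n\ge d\ge d_0$, $p$ and $s$ with
\[
 \log d\le p\le d^{1/40}\qquad\mbox{and}\qquad \min\{s,2^d-s\}\ge 2^{p^5d^{2/3}},
\]
it holds that $\lambda(n,d,s)\ge 1-2d/2^p$.
\end{theorem}

Table~\ref{ta:bounds} compares Theorem~\ref{th:main} with the earlier bounds. Its first row shows that some lower bound on $\min\{s,2^d-s\}$ is necessary. Our results say nothing new about small $s$; in particular, they do not decide whether $\lambda(d,1)$ tends to $1/\me$.

\begin{table}[ht]
\begin{center}
\begin{tabular}{c|c|c}
\hline
Values of $s$ & Bound on $\lambda(d,s)$ & Reference\\
\hline\hline
$0<s<d/8$ & $\le 1-\Omega(1/s)$ & \cite{AAG}\\
all $s$ & $\ge 0.28$ & \cite{AAG}\\
$s\equiv 0\pmod{2^j}$ & $\ge 1-2^{-j}$ & \cite{AAG}\\
$s\equiv \pm1\pmod{2^j}$ & $\ge (1-2^{-j})/\me$ & \cite{Xu}\\
odd $s$ with $|s-2^d/3|<1$ & $\ge 2/3-o(1)$ & \cite{AAG}\\
\hline
all but $\exp(d^{2/3+o(1)})$ values & $\ge 1-1/d$ & Theorem~\ref{th:main}\\
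\hline
\end{tabular}
\caption{Bounds on the statistics constant for large $d$.}\label{ta:bounds}
\end{center}
\end{table}

Let us outline the proof of Theorem~\ref{th:general}. We split the coordinates randomly into many blocks and record, for each $x\in\{0,1\}^n$, a vector $\phi(x)$ that counts the binary digits of the weights of $x$ in the blocks. For almost every $d$-subcube $C$, the generating polynomial of $\phi$ on $C$ factorises as $MQ_C$, where $M$ is independent of $C$ and $Q_C$ has degree much smaller than $d$. The constant $1$ can be written as an integer linear combination of the coefficients of $Q_C$, the same for all these subcubes. It remains to turn such linear combinations into sets. We first do this modulo a small power of $2$, using a lemma of Alon, Linial and Meshulam~\cite{ALM} on additive bases. We then correct the error modulo larger and larger powers of $2$, and finally remove it altogether.

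The corrections combine the random linear codes of~\cite{AAG} with low-degree interpolation on the typical range of $\phi$. The latter idea is familiar from the approximation of symmetric Boolean functions by polynomials, see Aspnes, Beigel, Furst and Rudich~\cite{ABFR} and Alman and Williams~\cite{AW}.

\section{Preliminaries}\label{se:prelim}

We write $[n]:=\{0,\dots,n-1\}$. Vectors indexed by a finite set are identified with functions on it, and $\|\cdot\|$ is the maximum norm. The \emph{norm} of a linear map is the corresponding operator norm, that is, the largest sum of the absolute values of the entries in a row of its matrix. The norm of a tensor product of maps is the product of their norms. The indicator function of a set $V$ is $\one_V$, and $\one$ is the constant function~$1$.

For a vector $u$ of non-negative integers, let $|u|:=\sum_iu_i$ and $X^u:=\prod_iX_i^{u_i}$. If $P=\sum_uP_uX^u$ is a polynomial and $f$ is a function defined at every $u$ with $P_u\neq0$, then we let
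\[
 \ip Pf:=\sum_uP_uf(u).
\]

We use the following standard bounds for a binomial random variable $Z$ with $N$ trials and mean $\mu$ (see e.g.~\cite[Chapter~4]{MU}). The probability that $|Z-\mu|\ge x$ is at most $2\exp(-2x^2/N)$ for all $x>0$, and at most $2\exp(-x^2/(3\mu))$ for $0<x<\mu$. The probability that $Z\ge x$ is at most $2^{-x}$ for $x\ge6\mu$.

The next lemma is a version of the theorem of Alon, Linial and Meshulam~\cite{ALM}. As we need composite moduli, we include the short proof.

\begin{lemma}\label{lm:bases}
Let $q\ge2$ be an integer and let $\mathcal B_1,\dots,\mathcal B_c$ be bases of the lattice $\Z^N$, where $c\ge q^2\ln(2qN)$. Then for every $\xi\in\Z^N$ there are subsets $\mathcal B_i'\subseteq\mathcal B_i$ such that $\sum_{i=1}^c\sum_{b\in\mathcal B_i'}b\equiv\xi\pmod q$.
\end{lemma}

\bpf For $v\in\Z_q^N$, let $\psi_i(v):=\prod_{b\in\mathcal B_i}|\cos(\pi\, v\cdot b/q)|$. Choose the subsets uniformly and independently. By Fourier inversion, the congruence holds with probability at least $q^{-N}(1-\sum_{v\ne0}\prod_i\psi_i(v))$. We have $\prod_i\psi_i(v)\le\frac1c\sum_i\psi_i(v)^c$. For each $i$, the map $v\mapsto(v\cdot b)_{b\in\mathcal B_i}$ is an automorphism of $\Z_q^N$. Since $\cos(\pi/q)\le\exp(-1/q^2)$, it follows that
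\[
 \sum_{v\ne0}\psi_i(v)^c=\Big(\sum_{j\in[q]}|\cos(\pi j/q)|^c\Big)^N-1\le\big(1+q\,\me^{-c/q^2}\big)^N-1\le\me^{1/2}-1<1.
\]
Thus the probability is positive.\epf

In Sections~\ref{se:division} and~\ref{se:typical}, and in the proof of Theorem~\ref{th:general}, the integers $d$ and $p$ satisfy $\log d\le p\le d^{1/40}$. We assume that $d$, and hence $p$, is larger than a suitable absolute constant.

\section{Multiples of a fixed polynomial}\label{se:division}

Fix an integer $k$ with $p^{15}\le k\le d$. Define
\[
 \kappa:=k^{2/3},\quad r:=\lceil\kappa^2\rceil,\quad D:=\lfloor p^3\kappa\rfloor,\quad \Theta:=4^{pD},\quad a:=\lfloor r/2-54p\kappa\rfloor,
\]
as well as
\[
 \mu_i:=\max\{0,\lceil k/2^{i+1}-26\kappa\rceil\}\ \mbox{ for }i\in[p],\qquad \ell:=\sum_{i\in[p]}\mu_i,
\]
\[
 m:=\ell-4pD,\qquad q:=2^{\ell+D-m}=2^{(4p+1)D}.
\]
From $p^{15}\le k\le 2^p$ we get
\begin{equation}\label{eq:par1}
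 pD\le p^4\kappa\le k/p,\qquad k-27p\kappa\le\ell\le k,\qquad m\ge k-31p^4\kappa\ge k/2,
\end{equation}
and
\begin{equation}\label{eq:par2}
 D<\ell\le a,\qquad a+\ell+D\le r,\qquad \max\{4\ell,\,32p^2r\}\le4^p.
\end{equation}

The polynomial that we will work with is
\begin{equation}\label{eq:M}
 M:=\prod_{i\in[p]}X_i^a\left(1+\frac{X_i}{X_0\cdots X_{i-1}}\right)^{\mu_i},
\end{equation}
where the empty product is $1$. Since $\ell\le a$, this is indeed a polynomial. It is a product of at most $pr$ factors, of which $\ell$ are binomials of the form $X_0\cdots X_{i-1}+X_i$ and the rest are single variables. In each binomial, exactly one of the two monomials contains $X_0$.

Let $R:=\{0,\dots,r\}^p$ and $\Delta:=\{\nu\in R:|\nu|\le D\}$. The degree of $M$ in each variable is at most $a+\ell\le r-D$, so we can define a linear map $\Psi:\R^R\to\R^\Delta$ by
\[
 (\Psi f)(\nu):=\ip{X^\nu M}{f}.
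\]
Equivalently, $\ip{MQ}f=\ip Q{\Psi f}$ for every polynomial $Q$ of total degree at most $D$. The map $\Psi$ has an integer matrix and norm $2^\ell$.

We need two ways of finding a function with a prescribed image under $\Psi$. The first one uses functions of small support.

\begin{lemma}\label{lm:windows}
There are disjoint sets $W^+,W^-\subseteq R$ such that the following holds for each $\sigma\in\{+,-\}$. The restriction of $\Psi$ to the functions supported on $W^\sigma$ is a bijection onto $\R^\Delta$ of norm at most $\Theta$. Its inverse $U^\sigma$ has an integer matrix and norm at most~$\Theta$.
\end{lemma}

\bpf Let $X^{u^+}$ (resp.\ $X^{u^-}$) be the monomial of $M$ obtained by choosing in every binomial the term with (resp.\ without) $X_0$. Let $W^\sigma:=u^\sigma+\Delta$. These two sets are disjoint because $u_0^+-u_0^-=\ell>D$.

Fix $\sigma$ and identify a function $f$ supported on $W^\sigma$ with the vector $(f(u^\sigma+\nu))_{\nu\in\Delta}$. The monomials of $M$ whose degree in $X_0$ differs from $u_0^\sigma$ by $j$ have positive integer coefficients with sum $\binom\ell j\le\ell^j$. For $j=0$ the only such monomial is $X^{u^\sigma}$. Hence the restriction of $\Psi$ has matrix $I+E_1+\dots+E_D$, where $E_j$ is an integer matrix of norm at most $\ell^j$ whose $(\nu,\nu')$-entry is zero unless $\nu_0-\nu_0'=\sigma j$. In particular, $E_{j_1}\cdots E_{j_i}=0$ whenever $j_1+\dots+j_i>D$.

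The inverse matrix is therefore the finite sum $\sum_{i\ge0}(-E_1-\dots-E_D)^i$, which has integer entries. An integer $j$ has at most $2^j$ compositions, so both matrices have norm at most $\sum_{j=0}^D(2\ell)^j\le(4\ell)^D\le\Theta$.\epf

The second way uses polynomial functions of low degree. For $j\in\Delta$, define $B_j:R\to\Z$ by $B_j(u):=\prod_{i\in[p]}\binom{u_i}{j_i}$. Note that
\begin{equation}\label{eq:B}
 0\le B_j\le r^{|j|}\qquad\mbox{and}\qquad |\Delta|\le\sum_{j\in\Delta}r^{|j|}\le(1+pr)^D\le\Theta.
\end{equation}

\begin{lemma}\label{lm:poly}\mbox{}
\begin{enumerate}[(a)]
\item\label{it:div} For every $j\in\Delta$, all entries of $\Psi B_j$ are divisible by $2^m$.
\item\label{it:T} There is an integer $\Delta\times\Delta$ matrix $T$ of norm at most $\Theta$ such that, for every $\xi\in\R^\Delta$,
\[
 \Psi\Big(\sum_{j\in\Delta}(T\xi)_jB_j\Big)=2^{\ell+D}\xi=2^mq\,\xi.
\]
\end{enumerate}
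\end{lemma}

\bpf Substitute $X_i=1+Y_i$ for all $i\in[p]$. Then $\ip P{B_j}$ is the coefficient of $Y^j$ in $P(1+Y)$. Write $M(1+Y)=2^\ell G(Y)$. The polynomial $G$ is a product of at most $pr$ factors of the form $1+E(Y)$, where $E$ has no constant term, its coefficients are non-negative multiples of $1/2$, and $E(y,\dots,y)\le(1+y)^p-1$ for $y\ge0$. Thus $G(2Y)$ has integer coefficients and constant term $1$. It follows that the coefficients of degree $i$, both in $G$ and in the power series $1/G$, belong to $2^{-i}\Z$.

The entry $(\Psi B_j)(\nu)$ is the coefficient of $Y^j$ in $2^\ell G(Y)(1+Y)^\nu$, so it is divisible by $2^{\ell-D}$. This gives~\ref{it:div}.

For $j\in\Delta$, let $P_j$ be the polynomial such that $P_j(1+Y)$ is obtained from $2^DY^j/G(Y)$ by deleting all terms of degree larger than $D$. Its coefficients are integers. If $Q$ has degree at most $D$, then truncating the identity $2^{\ell+D}Q(1+Y)=2^D\,(MQ)(1+Y)/G(Y)$ in the same way gives
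\[
 2^{\ell+D}Q=\sum_{j\in\Delta}\ip{MQ}{B_j}\,P_j.
\]
Define $(T\xi)_j:=\ip{P_j}\xi$. Taking $Q=X^\nu$ and pairing both sides with $\xi$, we obtain the identity in~\ref{it:T}.

To bound the norm of $T$, let $y:=1/(4p^2r)$, so that $(1+y)^p-1\le1/(2pr)$. If we replace all coefficients of $1/G$ by their absolute values and set every variable to $y$, then the result is at most $(1-1/(2pr))^{-pr}\le2$. So the absolute values of the coefficients of $P_j(1+Y)$ sum to at most $2^D\cdot2y^{-D}$. Returning to the variables $X_i$ costs a further factor of at most $2^D$. Hence $T$ has norm at most $2(16p^2r)^D$, which is at most $\Theta$ by~\eqref{eq:par2}.\epf

Together, the two lemmas give a nearly constant function that avoids $W^+$ and has the same image as the constant function.

\begin{lemma}\label{lm:w}
There is $w:R\to2^{-\ell-D}\Z$ such that $\Psi w=\Psi\one$, $w=0$ on $W^+$, and $1/2\le w\le3/2$ on $R\setminus W^+$.
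\end{lemma}

\bpf Let $\chi:=\one_{W^+}$ and $f:=2^{-\ell-D}\sum_j(T\Psi\chi)_jB_j$. Then $\Psi f=\Psi\chi$, the values of $f$ lie in $2^{-\ell-D}\Z$, and $\|f\|\le2^{-\ell}\Theta^3$ by the last two lemmas and~\eqref{eq:B}. Define
\[
 w:=(\one-\chi)(\one+f)+U^-\Psi(\chi f),
\]
where functions are multiplied pointwise. Then $\Psi w=\Psi\one-\Psi\chi+\Psi f=\Psi\one$, and the values of $w$ lie in $2^{-\ell-D}\Z$. Both summands vanish on $W^+$. Outside $W^+$ we have $|w-1|\le2^{-\ell}(\Theta^3+\Theta^5)$, which is at most $1/2$ by~\eqref{eq:par1}.\epf

\section{Structure of typical subcubes}\label{se:typical}

\subsection{Groups and blocks}

Let $K:=p^{9/2}d^{2/3}$ and $t:=p^{15}$. Since $p\le d^{1/40}$, we have $2p^{30}\le K\le d^{4/5}$. Let $h$ be the least integer with $2^{h-2}p^{15}\ge K$; note that $2\le h\le p+2$. We will split the coordinates into \emph{groups} indexed by $\G:=\{-t,\dots,h\}$. The expected number of free coordinates in group $g$ will be
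\[
 k_g:=\begin{cases}
 p^{15},&\mbox{if }-t\le g\le0,\\
 2^{g-1}p^{15},&\mbox{if }1\le g\le h-1,\\
 d-\sum_{g'<h}k_{g'},&\mbox{if }g=h.
 \end{cases}
\]
Then $K\le k_{h-1}<2K$ and
\begin{equation}\label{eq:small}
 \sum_{g<h}k_g\le5K.
\end{equation}
In particular, $p^{15}\le k_g\le d$ for all $g\in\G$. We apply Section~\ref{se:division} with $k=k_g$ and attach the subscript $g$ to the resulting objects. The polynomial $M_g$ is taken in its own variables $X_{g,0},\dots,X_{g,p-1}$. By~\eqref{eq:par1}, we have $\log\Theta_g\le k_g$ for all $g$ and $\log\Theta_h\le 2p^4d^{2/3}$. Thus
\begin{equation}\label{eq:Theta}
 \Theta_h\le2^K\qquad\mbox{and}\qquad\prod_{g\in\G}\Theta_g\le2^{6K}.
\end{equation}
From now on, the following symbols without a subscript refer to all groups together:
\[
 R:=\prod_{g\in\G}R_g,\qquad\Delta:=\prod_{g\in\G}\Delta_g,\qquad M:=\prod_{g\in\G}M_g,\qquad\Psi:=\bigotimes_{g\in\G}\Psi_g.
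\]

Fix $n\ge d$. A \emph{labelling} consists of the following data:
\begin{itemize}
\item a partition of the coordinate set $[n]$ into groups indexed by $\G$, and a partition of each group $g$ into $r_g$ \emph{blocks}, where empty parts are allowed;
\item an \emph{offset} $o_\tau\in[2^p]$ for each block $\tau$;
\item a vector $\eta_v\in\F_2^{m_g}$ for each coordinate $v$, where $g$ is the group of $v$.
\end{itemize}
For $x\in\{0,1\}^n$ and a block $\tau$, let $\beta_\tau(x)\in[2^p]$ be the residue of $o_\tau+\sum_{v\in\tau}x_v$ modulo $2^p$. For $b\in[2^p]$, let $\bin(b)\in\{0,1\}^p$ be its vector of binary digits, so that $b=\sum_i\bin(b)_i2^i$. Define
\[
 \phi_g(x):=\sum_\tau\bin(\beta_\tau(x))\in R_g\qquad\mbox{and}\qquad H_g(x):=\sum_vx_v\eta_v\in\F_2^{m_g},
\]
where the sums are over the blocks and the coordinates of group $g$ respectively. Let $\phi(x):=(\phi_g(x))_{g\in\G}\in R$.

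For a $d$-subcube $C$, let $x^C$ be its element with all free coordinates equal to $0$, and let $d_\tau$ be the number of its free coordinates in a block $\tau$. Call $C$ \emph{good} if it has the following properties.
\begin{enumerate}[(A)]
\item\label{it:A} Every block $\tau$ satisfies $\beta_\tau(x^C)+d_\tau<2^p$.
\item\label{it:B} We have $\sum_{x\in C}X^{\phi(x)}=MQ_C$, where $Q_C$ is a linear combination of the monomials $X^\nu$ with $\nu\in\Delta$.
\item\label{it:C} For every $g\in\G$ and every set of at most $D_g$ blocks of group $g$, the vectors $\eta_v$ of the free coordinates in the remaining blocks of this group span $\F_2^{m_g}$.
\end{enumerate}

\begin{lemma}\label{lm:good}
There is a labelling for which the proportion of good $d$-subcubes is at least $1-2d/2^p$.
\end{lemma}

\bpf Put each coordinate into group $g$ with probability $k_g/d$, and then into a uniformly random block of its group. Choose the offsets and the vectors $\eta_v$ uniformly. All choices are independent. It suffices to show that a fixed $d$-subcube $C$ is good with probability at least $1-2d/2^p$.

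Given the partition into blocks, the numbers $b_\tau:=\beta_\tau(x^C)$ are independent and uniform in $[2^p]$. So~\ref{it:A} fails with probability at most $\sum_\tau d_\tau/2^p=d/2^p$.

Now fix a group $g$ and omit the subscript $g$ from its numerical parameters. Each of the estimates in the next two paragraphs fails, given the previous ones, with probability at most $2\me^{-p^2}$. This follows from the bounds in Section~\ref{se:prelim} and $\kappa^2/k=k^{1/3}\ge p^5$.

The number of free coordinates in the group is binomial with mean $k$, so it differs from $k$ by at most $\kappa$. Reveal their blocks one by one. The number of those that land in a block which already has a free coordinate is dominated by a binomial variable with $2k$ trials and success probability $2k/r$. Its mean is at most $4\kappa$, so this number is at most $24\kappa$. Hence at most $24\kappa$ blocks of the group have $d_\tau\ge2$, and they contain at most $48\kappa$ free coordinates. The number $k^*$ of its blocks with $d_\tau=1$ thus satisfies $|k^*-k|\le49\kappa$.

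For $i\in[p]$, let $N_i$ count the blocks of the group such that $d_\tau=1$ and the lowest zero digit of $b_\tau$ is in position $i$. Given the partition, $N_i$ is binomial with $k^*$ trials and success probability $2^{-i-1}$, so it differs from its mean by at most $\kappa$. Then $|N_i-k/2^{i+1}|\le26\kappa$, which implies that
\begin{equation}\label{eq:N}
 0\le N_i-\mu_i\le52\kappa.
\end{equation}
Each entry of $u:=\phi_g(x^C)$ is binomial with $r$ trials and mean $r/2$, so $|u_i-r/2|\le p\kappa$ and
\begin{equation}\label{eq:u}
 53p\kappa\le u_i-a\le55p\kappa+1.
\end{equation}

Suppose that these estimates and~\ref{it:A} hold. The polynomial $\sum_{x\in C}X^{\phi(x)}$ is a product over all blocks. The factor of a block $\tau$, in the variables of its group, is
\[
 X^{\bin(b_\tau)}\sum_{j=0}^{d_\tau}\binom{d_\tau}jX^{\bin(b_\tau+j)-\bin(b_\tau)}.
\]
All exponents in the last sum are $0$ or $\pm1$. If $\tau$ is counted by $N_i$, then this sum equals $1+X_i/(X_0\cdots X_{i-1})$. Thus the product over the blocks of group $g$, divided by $M_g$, is
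\[
 E\cdot\prod_{i\in[p]}X_i^{u_i-a}\left(1+\frac{X_i}{X_0\cdots X_{i-1}}\right)^{N_i-\mu_i},
\]
where $E$ is a Laurent polynomial all of whose exponents lie between $-24\kappa$ and $24\kappa$. By~\eqref{eq:N} and~\eqref{eq:u}, the whole expression is a Laurent polynomial in which every exponent is at least $53p\kappa-52p\kappa-24\kappa\ge0$ and at most $56p\kappa$. So it is a polynomial of total degree at most $56p^2\kappa\le D$. If this holds for every group, then we have~\ref{it:B}.

Finally, $k^*\ge\sum_iN_i\ge\ell$, so we can select $\ell$ free coordinates in distinct blocks of group $g$. If~\ref{it:C} fails for $g$, then some non-zero linear functional on $\F_2^m$ vanishes on all but at most $D$ of their vectors $\eta_v$. This has probability at most $2^m(\ell+1)^D2^{-\ell}\le 4^{-pD}$.

The exceptional probabilities for one group add up to at most $2^{-p}$. As there are at most $d$ groups, the lemma follows.\epf

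\subsection{Representing vectors by sets}

Fix a labelling as in Lemma~\ref{lm:good}. By~\ref{it:B}, for every $f:R\to\R$ and every good $C$ we have
\begin{equation}\label{eq:sum}
 \sum_{x\in C}f(\phi(x))=\ip{MQ_C}f=\ip{Q_C}{\Psi f}.
\end{equation}
Say that a set $S\subseteq\{0,1\}^n$ \emph{represents} a vector $\xi\in\R^\Delta$ if $|S\cap C|=\ip{Q_C}\xi$ for every good $C$. For example, if $V\subseteq R$, then $\phi^{-1}(V)$ represents $\Psi\one_V$. A disjoint union of sets represents the sum of the corresponding vectors.

The following lemma is the reason why the divisibility of $s$ plays no role.

\begin{lemma}\label{lm:unit}
There is $\gamma\in\Z^\Delta$ with $\|\gamma\|\le2^{6K}$ such that $\ip{Q_C}\gamma=1$ for every good~$C$.
\end{lemma}

\bpf Let $\theta$ be a new variable and substitute $X_{g,i}=\theta^{2^i}$ for all $g$ and $i$. Then $X^{\phi(x)}$ becomes $\theta$ raised to the power $\sum_\tau\beta_\tau(x)$. By~\ref{it:A}, the polynomial $MQ_C$ becomes $(1+\theta)^d$ times a power of $\theta$. Each binomial factor of $M$ becomes $1+\theta$ times a power of $\theta$. Hence $Q_C$ becomes $\theta^b(1+\theta)^{d'}$ for some integer $b=b(C)$, where
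\[
 d':=d-\sum_{g\in\G}\ell_g
\]
does not depend on $C$. Here $b\ge0$, because $Q_C$ is a polynomial. By~\eqref{eq:par1} and~\eqref{eq:Theta},
\[
 0\le d'\le\sum_g27p\kappa_g\le\sum_gD_g\le3K/p.
\]

For $P\in\R[\theta]$, divide $P$ by $(1+\theta)^{d'}$ with remainder and let $\Gamma(P)$ be the value of the quotient at $\theta=1$. The map $\Gamma$ is linear, it takes integer values on $\Z[\theta]$, and $\Gamma(\theta^b(1+\theta)^{d'})=1$ for all $b\ge0$. For $\nu\in\Delta$, let $\gamma(\nu):=\Gamma(\theta^N)$, where $N:=\sum_{g,i}\nu_{g,i}2^i$. Then $\ip{Q_C}\gamma=1$ for every good $C$.

The quotient of $\theta^N$ is $\sum_{j=0}^{N-d'}\binom{-d'}j\theta^{N-d'-j}$, and the absolute values of its coefficients sum to $\binom N{d'}$. Since $N\le2^p\sum_gD_g\le4^p$, we get $|\gamma(\nu)|\le4^{pd'}\le2^{6K}$.\epf

Next, we use the linear maps $H_g$ to represent further vectors. Given $g\in\G$, write the elements of $R$ as pairs $(y,u)$, where $y=(y_{g'})_{g'\ne g}\in\prod_{g'\ne g}R_{g'}$ and $u\in R_g$. For $j\in\Delta_g$, let $B_j:R_g\to\Z$ be as in Section~\ref{se:division}.

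\begin{lemma}\label{lm:realise}
Let $g\in\G$. Suppose that, for every $y$, we are given integers $b(y)$ and $c_j(y)$ for $j\in\Delta_g$ such that
\begin{equation}\label{eq:room}
 b(y)+\sum_{j}\min\{c_j(y),0\}\,r_g^{|j|}\ge0,\qquad b(y)+\sum_{j}\max\{c_j(y),0\}\,r_g^{|j|}\le2^{m_g}.
\end{equation}
Define $f:R\to\R$ by
\begin{equation}\label{eq:f}
 f(y,u):=2^{-m_g}\Big(b(y)+\sum_{j\in\Delta_g}c_j(y)B_j(u)\Big).
\end{equation}
Then $0\le f\le1$ and some set $S$ represents $\Psi f$. Moreover, $S$ contains no $x$ such that $b$ and all $c_j$ vanish at $y(x):=(\phi_{g'}(x))_{g'\ne g}$.
\end{lemma}

\bpf The bounds on $f$ follow from~\eqref{eq:B} and~\eqref{eq:room}. Call a function $\{0,1\}^n\to\{0,1\}$ \emph{local} if it depends only on the coordinates in some $D_g$ blocks of group $g$. The number $B_j(\phi_g(x))$ counts the tuples $(J_i)_{i\in[p]}$ such that each $J_i$ is a set of $j_i$ blocks of group $g$ and $\bin(\beta_\tau(x))_i=1$ for all $\tau\in J_i$. So, as a function of $x$, it is a sum of $L_j:=\prod_i\binom{r_g}{j_i}\le r_g^{|j|}$ local functions. By complementing each summand, the same is true of $L_j-B_j(\phi_g(x))$.

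Fix $y$ and omit it from $b(y)$ and $c_j(y)$. We have
\[
 2^{m_g}f(y,\cdot)=\sum_{j:\,c_j>0}c_jB_j+\sum_{j:\,c_j<0}|c_j|(L_j-B_j)+\Big(b-\sum_{j:\,c_j<0}|c_j|L_j\Big).
\]
By~\eqref{eq:room}, the last bracket is non-negative, and $2^{m_g}f(y,\phi_g(x))$ is a sum of $b+\sum_{j:\,c_j>0}c_jL_j\le2^{m_g}$ local functions of $x$. After adding zero functions, we can index the summands as $\chi_{y,e}$ for $e\in\F_2^{m_g}$. If $b$ and all $c_j$ vanish at $y$, then all these summands are zero. Define
\[
 S:=\{x\in\{0,1\}^n:\chi_{y(x),H_g(x)}(x)=1\}.
\]

Let $C$ be good. Split it into subcubes $C'$ by fixing all coordinates outside group $g$. On each $C'$, the vector $y(x)$ has a constant value $y$. Take any $e\in\F_2^{m_g}$. If we also fix the coordinates in the $D_g$ blocks that determine $\chi_{y,e}$, then by~\ref{it:C} the map $H_g$ takes all values equally often on the resulting subcube. Hence
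\[
 |\{x\in C':H_g(x)=e,\ \chi_{y,e}(x)=1\}|=2^{-m_g}\sum_{x\in C'}\chi_{y,e}(x).
\]
Summing over $e$ and $C'$ gives $|S\cap C|=\sum_{x\in C}f(\phi(x))$, and we are done by~\eqref{eq:sum}.\epf

The coefficients for Lemma~\ref{lm:realise} will come from the following statement.

\begin{lemma}\label{lm:lift}
Let $g\in\G$, $\sigma\in\{+,-\}^{\G}$ and $\rho\in q_g\Z^\Delta$. Then there are integers $c_j(y)$ with $|c_j(y)|\le2^{6K}\|\rho\|$ such that the function $f$ in~\eqref{eq:f} with $b=0$ satisfies $\Psi f=\rho$. Moreover, $c_j(y)=0$ unless $y_{g'}\in W_{g'}^{\sigma_{g'}}$ for all $g'\ne g$.
\end{lemma}

\bpf Let $(c_j(y))$ be the image of the integer vector $\rho/q_g$ under the map $T_g\otimes\bigotimes_{g'\ne g}U_{g'}^{\sigma_{g'}}$. By Lemmas~\ref{lm:windows} and~\ref{lm:poly}\ref{it:T}, this is an integer array with the stated support, and $\Psi f=\rho$. The map has norm at most $2^{6K}$ by~\eqref{eq:Theta}.\epf

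\section{Proofs of the main results}\label{se:proofs}

\bpf[Proof of Theorem~\ref{th:general}.] By taking complements, we may assume that $s\le2^{d-1}$. We keep the notation of Section~\ref{se:typical}. It is enough to construct a set that meets every good subcube in exactly $s$ points.

By~\eqref{eq:par1} and~\eqref{eq:small}, we have $0\le d-m_h\le5K+31p^4d^{2/3}\le6K$. Thus
\[
 z:=d-m_h+\ell_0+D_0\le7K.
\]
Write $s=2^zs_1+s_0$ with integers $s_1$ and $0\le s_0<2^z$. The assumption on $s$ says that $s\ge2^{\sqrt p\,K}$, so
\begin{equation}\label{eq:s1}
 s_1\ge2^{21K}.
\end{equation}

Our set will consist of parts $S_0,\dots,S_h$. The groups $g\le0$ serve to keep these parts disjoint. Let $\Sigma$ consist of the $2^t$ sign vectors $\sigma\in\{+,-\}^\G$ with $\sigma_g=+$ for all $g\ge0$. The sets
\begin{align*}
 \Omega(\sigma)&:=\{x:\phi_g(x)\in W_g^{\sigma_g}\mbox{ for all }g\le0\},\quad\mbox{for }\sigma\in\Sigma,\\
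 \Omega^*&:=\{x:\phi_0(x)\notin W_0^+\}
\end{align*}
are pairwise disjoint. Choose distinct $\sigma^1,\dots,\sigma^{h-1}\in\Sigma$ and let $\Sigma'$ consist of the other elements of $\Sigma$. Then $|\Sigma'|\ge2^{t-1}$. Let $\gamma$ be the vector from Lemma~\ref{lm:unit}.

\begin{claim}\label{cl:stages}
There are sets $S_0\subseteq\bigcup_{\sigma\in\Sigma'}\Omega(\sigma)$ and $S_g\subseteq\Omega(\sigma^g)$ for $1\le g\le h-1$ such that, for every $g\in[h]$, the set $S_g$ represents a vector $\xi_g\in\Z^\Delta$ with $\|\xi_g\|\le2^{6K}$ and
\[
 \rho_g:=s_0\gamma-\xi_0-\dots-\xi_g\in q_{g+1}\Z^\Delta.
\]
\end{claim}

\bpf[Proof of Claim.] Each $\xi_g$ will be of the form $\Psi f$, where $0\le f\le1$ and $f$ is supported on the elements of $R$ whose $h$-th component lies in $W_h^+$. By Lemma~\ref{lm:windows}, \eqref{eq:small} and~\eqref{eq:Theta}, this ensures that $\|\xi_g\|\le\Theta_h\prod_{g'<h}2^{\ell_{g'}}\le2^{6K}$.

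We start with $g=0$. The sets $W^\sigma:=\prod_{g'\in\G}W_{g'}^{\sigma_{g'}}$ for $\sigma\in\Sigma'$ are pairwise disjoint. For each $\sigma$, the vectors $\Psi\one_{\{u\}}$ with $u\in W^\sigma$ form a basis of the lattice $\Z^\Delta$, since by Lemma~\ref{lm:windows} they are the tensor products of bases of the lattices $\Z^{\Delta_{g'}}$. We have $\log q_1\le5p^{14}$ and, by~\eqref{eq:B} and~\eqref{eq:Theta}, $|\Delta|\le2^{6K}$. Therefore
\[
 q_1^2\ln(2q_1|\Delta|)\le2^{10p^{14}}d\le2^{t-1}\le|\Sigma'|.
\]
Lemma~\ref{lm:bases} gives $V\subseteq\bigcup_{\sigma\in\Sigma'}W^\sigma$ such that $\xi_0:=\Psi\one_V$ is congruent to $s_0\gamma$ modulo $q_1$. We take $S_0:=\phi^{-1}(V)$.

Now let $1\le g\le h-1$ and suppose that $\rho_{g-1}\in q_g\Z^\Delta$ has been defined. Apply Lemma~\ref{lm:lift} to $g$, $\sigma^g$ and $\rho_{g-1}$, and replace each of the obtained integers $c_j(y)$ by its residue in $[q_{g+1}]$. Let $f$ be given by~\eqref{eq:f} with these residues and $b=0$, and let $\xi_g:=\Psi f$. By Lemma~\ref{lm:poly}\ref{it:div}, changing one coefficient $c_j(y)$ by $1$ changes $\Psi f$ by an integer vector. Hence $\xi_g$ is an integer vector congruent to $\rho_{g-1}$ modulo $q_{g+1}$.

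It remains to check~\eqref{eq:room}. By~\eqref{eq:B}, it is enough to show that $q_{g+1}\Theta_g\le2^{m_g}$. We have $\log q_{g+1}\le5p^4k_{g+1}^{2/3}$. If $g<h-1$, then $k_{g+1}=2k_g$ and this bound is at most $10k_g/p$. If $g=h-1$, then it is at most $5K/\sqrt p\le5k_g/\sqrt p$. Since $\log\Theta_g\le2k_g/p$ and $m_g\ge k_g/2$, the required inequality holds.

Thus Lemma~\ref{lm:realise} shows that $0\le f\le1$ and gives a set $S_g$ representing $\xi_g$. The support condition in Lemma~\ref{lm:lift} is preserved by taking residues. It implies that $S_g\subseteq\Omega(\sigma^g)$ and that $f(y,u)=0$ unless $y_h\in W_h^+$.\epf

The last part has to account for the remaining error $\rho:=\rho_{h-1}\in q_h\Z^\Delta$ exactly, and for the main term $2^zs_1$. We have
\[
 \|\rho\|\le2^{7K}\cdot2^{6K}+h\,2^{6K}\le2^{14K}.
\]
Apply Lemma~\ref{lm:lift} to $g=h$, $\sigma=(-,\dots,-)$ and $\rho$. The resulting integers $c_j(y)$ vanish unless $y_0\in W_0^-$. By~\eqref{eq:B} and~\eqref{eq:Theta}, they satisfy
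\begin{equation}\label{eq:c}
 \sum_{j\in\Delta_h}|c_j(y)|\,r_h^{|j|}\le2^{20K}\Theta_h\le2^{21K}.
\end{equation}
Let $w:R_0\to\R$ be given by Lemma~\ref{lm:w} for group $0$, and define the integers
\[
 b(y):=2^{\ell_0+D_0}s_1\,w(y_0).
\]
If $y_0\in W_0^+$, then $b(y)$ and all $c_j(y)$ are zero. Otherwise, \eqref{eq:s1} and $2^zs_1\le s\le2^{d-1}$ give
\[
 2^{21K}\le b(y)\le\frac32\cdot2^{\ell_0+D_0-z}\cdot2^{d-1}=\frac34\cdot2^{m_h}.
\]
Since $m_h\ge d-6K\ge21K+2$, these bounds and~\eqref{eq:c} imply~\eqref{eq:room}. So Lemma~\ref{lm:realise} applies and gives a set $S_h\subseteq\Omega^*$. As $\Psi_0w=\Psi_0\one$, the vector that it represents is
\[
 \rho+2^{\ell_0+D_0-m_h}s_1\Psi\one=\rho+2^{z-d}s_1\Psi\one.
\]

The sets $S_0,\dots,S_h$ are pairwise disjoint, so their union $A$ represents $s_0\gamma+2^{z-d}s_1\Psi\one$. For a good subcube $C$ we have $\ip{Q_C}\gamma=1$ and, by~\eqref{eq:sum}, $\ip{Q_C}{\Psi\one}=2^d$. Thus
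\[
 |A\cap C|=s_0+2^zs_1=s,
\]
and the theorem follows from Lemma~\ref{lm:good}.\epf

\bpf[Proof of Theorem~\ref{th:main}.] Apply Theorem~\ref{th:general} with $p:=\lceil2\log d\rceil+1$. For large $d$ we have $p^5\le33\log^5d$ and $2d/2^p\le1/d$.\epf

\bpf[Proof of Theorem~\ref{th:twosided}.] For the lower bound, apply Theorem~\ref{th:general} with $p:=\lfloor d^{1/40}\rfloor$. Then $p^5d^{2/3}\le d^{19/24}\le d^{4/5}$ and, for large $d$, $2d/2^p\le2^{-d^{1/41}}$.

For the upper bound, we recall the argument of Fon-Der-Flaass~\cite{FDF}. Suppose that $A\subseteq\{0,1\}^{3d}$ meets every $d$-subcube in exactly $s$ points. Let $\alpha:=s/2^d$ and $f:=\one_A-\alpha$. If $J\subseteq[3d]$ has at most $2d$ elements, then $\{0,1\}^{3d}$ splits into $d$-subcubes on each of which the character $\prod_{v\in J}(-1)^{x_v}$ is constant. So the Fourier expansion of $f$ involves only sets $J$ with $|J|>2d$. The symmetric difference of two such sets has fewer than $2d$ elements, so $f^2$ is orthogonal to $f$. On the other hand, $f$ has mean zero and $f^2=(1-2\alpha)f+\alpha(1-\alpha)$. Hence $\alpha=1/2$ or $f=0$, and both cases are excluded by the assumptions on $s$.

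Thus every $A\subseteq\{0,1\}^{3d}$ fails on at least one of the $\binom{3d}d2^{2d}\le3^{3d}$ subcubes, and $\lambda(d,s)\le\lambda(3d,d,s)\le1-27^{-d}$.\epf

\section{Concluding remarks}\label{se:concluding}

By Theorem~\ref{th:main} and~\eqref{eq:old}, a sequence $\lambda(d,s)$ with $0<s\le2^{d-1}$ can stay bounded away from $1$ as $d\to\infty$ only if $\nu_2(s)$ is bounded and $s\le\exp(d^{2/3+o(1)})$. By~\cite{AAG}, it does stay bounded away from $1$ if $s$ is bounded. We do not know what happens in between. For instance, is $\lambda(d,s)\le1/2+o(1)$ for all odd $s$ that are at most polynomial in $d$?

The exponent $2/3$ comes from the choice of the number $r$ of blocks in a group with $k$ free coordinates. Up to powers of $p$, the degree of $Q_C$ in the variables of this group is $\sqrt r+k^2/r$. The first term is the fluctuation of the digit counts, and the second counts the free coordinates that share a block. The sum is smallest when $r$ has order $k^{4/3}$. We have not tried to optimise the powers of $p$ or the exponent $1/40$.

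It would also be interesting to find the order of $\log(1/(1-\lambda(d,s)))$ for a typical $s$. Theorem~\ref{th:twosided} places it between $d^{1/41}$ and $O(d)$.

\end{document}
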